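\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\p{\partial}
\def\ijb{{i\bar\jmath}}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\E{\mathcal E}
\def\N{\mathcal N}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[K\"ahler-Ricci flow with slowly decaying potential]{Convergence of the K\"ahler-Ricci flow on complete non-compact manifolds with slowly decaying Ricci potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the K\"ahler-Ricci flow on a complete non-compact K\"ahler manifold of dimension $n\ge2$ with bounded curvature and a Euclidean Sobolev inequality. We prove that if the Ricci potential is bounded, and either lies in some $L^p$ with $p<\infty$ or decays like some negative power of the distance, then the flow converges uniformly, with all derivatives, to a complete Ricci flat K\"ahler metric. No upper bound on volume growth is assumed. Chau and Tam had proved convergence for faster than quadratic decay, $n\ge3$ and at most Euclidean volume growth. An example shows that it is not enough for the potential to tend to zero.
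\end{abstract}

\maketitle

{\bf 1.} On a connected complete non-compact K\"ahler manifold $(M^n,g_0)$ of complex dimension $n$, we study the K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\left\{
\begin{array}{l}
\dfrac{\p g_\ijb}{\p t}=-2R_\ijb\\[2mm]
g_\ijb(x,0)=(g_0)_\ijb .
\end{array}
\right.
\end{equation}
The factor $2$ only rescales time, and makes \eqref{KRF} agree with the Riemannian Ricci flow. Suppose that $g_0$ has a Ricci potential:
\begin{equation}\label{potential}
(R_0)_\ijb=(f_0)_\ijb .
\end{equation}
On a compact manifold the flow then converges to a Ricci flat metric, by Cao \cite{Ca}. Our question is how fast $f_0$ has to decay for this to remain true on $M$. Let $\rho_0$ be the $g_0$-distance from a fixed point $o$, and $V_0(r)$ the volume of $\{\rho_0<r\}$. Chau and Tam \cite{CT1} proved convergence on compact sets when $n\ge3$, the curvature is bounded, a Euclidean Sobolev inequality holds, $V_0(r)\le Cr^{2n}$, and $f_0=O(\rho_0^{-\gamma})$ with $\gamma>2$. We keep the curvature bound and the Sobolev inequality, and show:

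\medskip
{\it For every $n\ge2$, and with no condition on volume growth, the flow \eqref{KRF} converges smoothly and uniformly on $M$ to a complete Ricci flat metric as soon as $f_0=O(\rho_0^{-\gamma})$ for some $\gamma>0$, or $f_0\in L^p\cap L^\infty$ for some $p<\infty$.}
\medskip

Theorem \ref{main} also gives the rate of convergence, and allows decay as slow as $\exp(-(\log\rho_0)^\sigma)$ with $\sigma>\frac12$. By Theorem \ref{example}, convergence can fail when $f_0=O(1/\log\rho_0)$, so the ranges of $\gamma$ and $p$ are the best possible. It can in fact fail for any rate $\beta$ with $\int^\infty\beta(r)\,dr/r=\infty$. We do not know whether finiteness of this integral is sufficient.

Faster than quadratic decay is also the hypothesis in the elliptic existence theorems of Tian-Yau \cite{TY2} and Hein \cite{He}. It serves to make the solution of the Monge-Amp\`ere equation bounded, which in our setting it need not be. Conlon-Hein \cite{CH} solved the elliptic equation for all $\gamma>0$ on asymptotically conical manifolds, using linear analysis on the cone. Theorem \ref{main} produces a Ricci flat metric in that range without any model at infinity. For the flow, the theorem of \cite{CT1} was extended to a prescribed Ricci form in \cite{CT2}, and Ricci flat limits, possibly after blowing up, are discussed in \cite{Ma}.

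Our proof uses Bamler's entropy and heat kernel estimates \cite{Ba1}; see \cite{CL} for a recent proof of Cao's theorem which also uses the Nash entropy. The main step, Lemma \ref{ricci}, bounds the Ricci curvature at every scale by estimating $d^c$ of the Ricci potential modulo exact forms. Measuring this one-form modulo closed forms against the conjugate heat kernel is the idea behind the Type I estimate of Jian-Song \cite{JS}; see also \cite{LiZ}. It has an elliptic precursor in the Liouville theorems for subquadratic harmonic functions in \cite{CH,Chi}. The argument of \cite{JS} passes to a limiting shrinking soliton. Here we use a parabolic gauge instead, which controls an $L^4$ norm as well and gives an explicit bound.

\vskip .5cm

{\bf 2.} The precise statement is as follows.

\begin{thm}\label{main}
Let $(M^n,g_0)$, $n\ge2$, be a complete non-compact K\"ahler manifold of bounded curvature with the following two properties.
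\begin{enumerate}
\item[(a)] There is a smooth bounded $f_0$ satisfying \eqref{potential}, and either $f_0\in L^p(M,g_0)$ for some $1\le p<\infty$, or
\begin{equation}\label{decay}
|f_0|\le C_1\exp\big(-(\log(2+\rho_0))^{\sigma}\big)\quad\text{for some }\sigma>\tfrac12 .
\end{equation}
\item[(b)] For all $\phi\in C_0^\infty(M)$,
\begin{equation}\label{Sobolev}
\Big(\int_M|\phi|^{\frac{2n}{n-1}}dV_0\Big)^{\frac{n-1}n}\le C_2\int_M|\nabla\phi|_{g_0}^2\,dV_0 .
\end{equation}
\end{enumerate}
Then the solution $g(t)$ of \eqref{KRF} exists for all time and converges, uniformly on $M$ with all derivatives, to a complete Ricci flat K\"ahler metric $g_\infty$. This metric is uniformly equivalent to $g_0$, its volume form is $e^{f_0}dV_0$, and $|g_\infty-g_0|_{g_0}\to0$ at infinity. Moreover, for $k\ge0$ and $t\ge4$,
\begin{equation}\label{rate}
\|g(t)-g_\infty\|_{C^k(M,g_\infty)}\le C(k)\,t^{-\mu}e^{C\sqrt{\log t}}
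\end{equation}
holds with $\mu=n/p$ if $f_0\in L^p$, and with $\mu=\gamma/2$ if $f_0=O(\rho_0^{-\gamma})$, $0<\gamma<2n$.
\end{thm}

Recall that \eqref{Sobolev} depends only on the uniform equivalence class of the metric, and that a complete Ricci flat metric satisfies it exactly when it has Euclidean volume growth. So under (a), condition (b) is necessary and sufficient for convergence to a uniformly equivalent Ricci flat metric with Euclidean volume growth.

We write $dd^c=2\sqrt{-1}\p\bar\p$, so that $\Delta=\tr_\omega dd^c$ is the Riemannian Laplacian, and $\Box=\p_t-\Delta$. The distance, balls and volumes of balls of $g(t)$ are $d_t$, $B_t(x,r)$ and $V_t(x,r)$. Constants $C,c>0$ may depend on the initial data, but not on points, times or scales unless this is indicated.

Suppose that $g_0$ has bounded curvature and that $f_0$ is bounded. By \cite[Corollary 1]{CT1} (see also \cite[Theorem 4.1]{LZ}), \eqref{KRF} has a solution on $[0,\infty)$ with bounded curvature on each finite interval. Its K\"ahler form is $\omega=\omega_0+dd^cu$, where
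\begin{equation}\label{MA}
\frac{\p u}{\p t}=\log\frac{(\omega_0+dd^cu)^n}{\omega_0^n}-f_0,\qquad u(\cdot,0)=0 .
\end{equation}
The function $f=-\p_tu$ satisfies
\begin{equation}\label{feq}
R_\ijb=f_\ijb,\qquad \p_tf=\Delta f=R,\qquad e^fdV_t=e^{f_0}dV_0 .
\end{equation}
On compact subintervals of $(0,\infty)$, all derivatives of the curvature and of $f$ are bounded \cite{Sh}, \cite[Lemma 1]{CT1}. By the maximum principle,
$$m(t)=\sup_M|f(\cdot,t)|$$
is nonincreasing. In particular $|u|\le Ct$ and $c\,dV_0\le dV_t\le C\,dV_0$.

Let $K(x,t;y,s)$ be the heat kernel of $\Box$. Given a base point $(x,t)$, for $s<t$ we put
\begin{gather*}
d\nu_s=d\nu_{x,t;s}=K(x,t;\cdot,s)\,dV_s=(4\pi(t-s))^{-n}e^{-F}dV_s,\\
S=\Ric+\nabla^2F-\frac{g}{2(t-s)} .
\end{gather*}
Each $\nu_s$ is a probability measure. If $v$ and $G$ are bounded and $\Box v\le G$, then
\begin{equation}\label{duhamel}
v(x,t)\le\int v\,d\nu_s+\int_s^t\!\!\int G\,d\nu_{s'}ds',
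\end{equation}
with equality when $\Box v=G$. A bounded solution of $\Box v=0$ on $[s_0,t]$ satisfies
\begin{equation}\label{bochner}
\Box v^2=-2|\nabla v|^2,\qquad \Box|\nabla v|^2=-2|\nabla^2v|^2,
\end{equation}
and hence, by the maximum principle,
\begin{equation}\label{gradient}
2(s-s_0)|\nabla v|^2(\cdot,s)\le\sup_M v^2(\cdot,s_0).
\end{equation}

We first need a version of \cite[Lemma 1(i)]{CT1} which is linear in $m$.

\begin{lem}\label{basic}
At each time $t>0$ we have $\sqrt t\,|\nabla f|+t|R|\le Cm(3t/4)$.
\end{lem}

\begin{proof}
Write $m=m(3t/4)$. By \eqref{gradient}, $|\nabla f|^2\le4m^2/t$ on $[7t/8,t]$. Then \eqref{duhamel} and \eqref{bochner} give $\int_{7t/8}^t\int|\nabla^2f|^2d\nu_sds\le2m^2/t$, so $\int|R|\,d\nu_s\le Cm/t$ for some $s\in[7t/8,t)$. Since $\Ric$ is the $J$-invariant part of $\nabla^2f$, we have $0\le\Box R=2|\Ric|^2\le2|\nabla^2f|^2$. Thus $-R$ and $R+|\nabla f|^2$ are subsolutions, and \eqref{duhamel} gives $|R|(x,t)\le C(m+m^2)/t\le Cm/t$.
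\end{proof}

We can therefore fix $\kappa\in(0,\frac18]$ such that
\begin{equation}\label{kappa}
|R|\le(2\kappa t)^{-1}\quad\text{on }M\times[t/2,t],\text{ for all }t>0 .
\end{equation}

Theorem \ref{main} rests on the next four lemmas. In these, and in Lemma \ref{distance} below, we assume only that $g_0$ has bounded curvature, that $f_0$ is bounded, and that (b) holds.

\begin{lem}\label{kernel}
For every base point $(x,t)$ and $0<\tau\le\kappa t$:
\begin{enumerate}
\item[(i)] $V_t(x,\sqrt\tau)\ge c\tau^n$, and $V_t(x,L\sqrt\tau)\le C(L)\tau^n$ for $L\ge1$;
\item[(ii)] $K(x,t;\cdot,t-\tau)\le C\tau^{-n}$ and $\int|\nabla F|^2d\nu_{t-\tau}\le C/\tau$;
\item[(iii)] $\int d_{t-\tau}(x,\cdot)\,d\nu_{t-\tau}\le C\sqrt\tau$;
\item[(iv)] $\int_{t-\kappa t}^t(t-s)\int|S|^2d\nu_sds\le C$.
\end{enumerate}
\end{lem}

\begin{lem}\label{fdecay}
For $\eta>0$ let $I(\eta)=\int_M(|f_0|-\eta)_+dV_0$. Then for all $t>0$,
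$$\int_M(|f|-\eta)_+dV_t\le CI(\eta),\qquad m(t)\le\eta+Ct^{-n}I(\eta),$$
with $C$ independent of $\eta$.
\end{lem}

\begin{lem}\label{ricci}
There is a constant $A>0$ such that for every base point $(x,t)$ and $0<\tau\le\kappa t$,
$$\Big(\frac1\tau\int_{t-\tau}^t\int|\Ric|^2d\nu_sds\Big)^{\frac12}\le C\,\frac{m(t/2)}t\,e^{A\sqrt{\log(t/\tau)}} .$$
\end{lem}

\begin{lem}\label{rough}
{\rm(i)} If $f_0\to0$ at infinity, then $V_0(r)\le Cr^{4n}$ for $r\ge1$.

{\rm(ii)} If
\begin{equation}\label{mdecay}
\lim_{t\to\infty}m(t)e^{B\sqrt{\log t}}=0\quad\text{for every }B,
\end{equation}
then $\tr_{\omega(t)}\omega_0\le Ct$ for $t\ge1$.
\end{lem}

We postpone their proofs and deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{main}]
If $f_0\in L^p$, then $I(\eta)\le C\eta^{1-p}$, and Lemma \ref{fdecay} with $\eta=t^{-n/p}$ gives $m(t)\le Ct^{-n/p}$. If \eqref{decay} holds, let $\eta$ be its right side at $\rho_0=t^{1/8}$. Lemmas \ref{fdecay} and \ref{rough}(i) then give $m(t)\le\eta+Ct^{-n/2}$ for $t\ge1$. So \eqref{mdecay} holds in both cases. As the volume forms are uniformly equivalent, Lemma \ref{rough}(ii) yields
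\begin{equation}\label{poly}
ct^{-1}g_0\le g(t)\le Ct^{n-1}g_0\qquad(t\ge1).
\end{equation}

All derivatives of the curvature of $g(1)$ are bounded. So each point of $M$ is the image of the origin under a local biholomorphism from the unit ball of $\mathbb C^n$ which pulls $g(1)$ back to a metric equivalent to the Euclidean one, with a uniform constant \cite[Proposition 1.2]{TY1}. In these charts we use the estimates of Sherman-Weinkove \cite[Theorem 1.1, Corollary 1.2]{SW}: if a K\"ahler-Ricci flow on the unit ball is $\Lambda$-equivalent to the Euclidean metric for a unit of time, then at the final time, on a smaller ball, $|\Rm|\le C\Lambda^4$ and each derivative of the metric is bounded in terms of $\Lambda$. By \eqref{poly}, $|\Rm|\le Ct^{4n}$ for $t\ge2$.

Let $t\ge3$ and $\tau=\kappa t^{-4n}$. Since $\Box|\Ric|^2\le C|\Rm||\Ric|^2$, we have $|\Ric|^2(x,t)\le C\int|\Ric|^2d\nu_s$ for all $s\in[t-\tau,t)$. Averaging in $s$ and using Lemma \ref{ricci},
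\begin{equation}\label{pointwise}
\sup_M|\Ric|(\cdot,t)\le C\,\frac{m(t/2)}t\,e^{C\sqrt{\log t}} .
\end{equation}
This is integrable in $t$, by \eqref{mdecay}. Hence the $g(t)$ are uniformly equivalent to $g_0$ and converge uniformly to a metric $g_\infty$. Applying \cite{SW} again, all derivatives of $g(t)$ in the charts are bounded independently of $t\ge2$. The Ricci tensor solves a linear parabolic system, the Lichnerowicz heat equation, so its $C^k$ norm at time $t$ is at most $C(k)\sup_{M\times[t-1,t]}|\Ric|$. Therefore
\begin{equation}\label{tail}
\|g(t)-g_\infty\|_{C^k(M,g_\infty)}\le C(k)\int_t^\infty m(s/4)e^{C\sqrt{\log s}}\,\frac{ds}s\qquad(t\ge4).
\end{equation}
The limit is complete, K\"ahler and Ricci flat, with volume form $e^{f_0}dV_0$ by \eqref{feq}.

For $f_0\in L^p$, \eqref{rate} follows from \eqref{tail}. Suppose $f_0=O(\rho_0^{-\gamma})$ with $0<\gamma<2n$. Bishop's inequality for $g_\infty$ now gives $V_0(r)\le Cr^{2n}$. For $\eta$ a large multiple of $t^{-\gamma/2}$ we get $I(\eta)\le\int_{\{\rho_0\le\sqrt t\}}|f_0|\,dV_0\le Ct^{n-\gamma/2}$. So $m(t)\le Ct^{-\gamma/2}$, and \eqref{rate} follows again.

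Finally fix $t>0$. For every $\eta>0$ the Lipschitz function $(|f(\cdot,t)|-\eta)_+$ is integrable, so $f(\cdot,t)\to0$ at infinity by Lemma \ref{kernel}(i). Interpolation with the bounds on its higher derivatives shows that $\Ric(\cdot,t)\to0$ at infinity. Since $|g_\infty-g_0|_{g_0}\le C\int_0^\infty|\Ric|\,dt$, dominated convergence and \eqref{pointwise} give $|g_\infty-g_0|_{g_0}\to0$ at infinity.
\end{proof}

It remains to prove the lemmas. The pointed Nash entropy at $(x,t)$ is $\N(\tau)=\int F\,d\nu_{t-\tau}-n$. We quote the following facts about Ricci flows of real dimension $2n$. They are valid for complete flows with bounded curvature on compact time intervals, and for such flows the Gaussian decay of $K$ justifies the integrations by parts below; see \cite[Appendix A]{Ba2} and \cite{CMZ}.

\begin{enumerate}
\item[(H1)] $\N$ is nonpositive and nonincreasing, $\int(|\nabla F|^2+R)\,d\nu_{t-\tau}\le n/\tau$, and
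$$\frac d{d\tau}(\tau\N)=-2\int_{t-\tau}^t(t-s)\int|S|^2d\nu_sds$$
\cite{Pe}, \cite[Section 5]{Ba1}.
\item[(H2)] For bounded Lipschitz $w$ with $\int w^2d\nu_s=1$,
$$\int w^2\log w^2\,d\nu_s\le4(t-s)\int|\nabla w|^2d\nu_s$$
\cite{HN}.
\end{enumerate}
If $|R|\le1/\tau$ on $M\times[t-\tau,t]$, then we also have the following, with constants depending only on $n$ and $L$.
\begin{enumerate}
\item[(H3)] $V_t(x,\sqrt\tau)\ge ce^{\N(\tau)}\tau^n$ and $V_t(x,L\sqrt\tau)\le C(L)e^{\N(\tau)}\tau^n$ \cite[Theorems 6.1, 8.1]{Ba1}.
\item[(H4)] There is a point $z$ with $\int d_{t-\tau}^2(z,\cdot)\,d\nu_{t-\tau}\le C\tau$ and
$$K(x,t;y,t-\tau)\le C\tau^{-n}e^{-\N(\tau)}\exp\Big(-\frac{d^2_{t-\tau}(z,y)}{9\tau}\Big)$$
for all $y$ \cite[Proposition 3.12, Theorem 7.2]{Ba1}.
\item[(H5)] $K(x,t;x,t-\tau)\ge c\tau^{-n}$. This is Perelman's lower bound by the reduced length \cite[Corollary 9.5]{Pe}, applied to a constant path.
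\end{enumerate}

\begin{proof}[Proof of Lemma \ref{kernel}]
Put $r^2=2\kappa t$. We claim that $\N(r^2)\ge-C$. The Sobolev inequality is available only at time $0$, and we reach it by an inequality of Chern-Levine-Nirenberg type.

Let $\omega=\omega(t)$ and $\psi=-u(\cdot,t)/r^2$. Then $|\psi|\le C$ and
$$r^2dd^ce^\psi=e^\psi(\omega_0-\omega+r^2d\psi\wedge d^c\psi).$$
Let $T=\omega_0^k\wedge\omega^{n-1-k}$ with $0\le k\le n-1$, and let $\zeta$ be Lipschitz with compact support. Multiplying by $\zeta^2T$ and integrating by parts,
\begin{multline*}
\int\zeta^2e^\psi(\omega_0+r^2d\psi\wedge d^c\psi)\wedge T\\
=\int\zeta^2e^\psi\omega\wedge T-2r^2\int\zeta e^\psi d\zeta\wedge d^c\psi\wedge T .
\end{multline*}
By the Cauchy-Schwarz inequality and $d\zeta\wedge d^c\zeta\le|\nabla\zeta|^2_{g(t)}\omega$, this gives
$$\int\zeta^2\omega_0\wedge T\le C\int\big(\zeta^2+r^2|\nabla\zeta|_{g(t)}^2\big)\,\omega\wedge T .$$
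Let $B_j=B_t(x,jr)$ and $\zeta_j=\min\{1,(j+1-d_t(x,\cdot)/r)_+\}$. Taking $\zeta=\zeta_j$ we get $\int_{B_j}\omega_0\wedge T\le C\int_{B_{j+1}}\omega\wedge T$. Using this $n-1$ times,
\begin{align*}
\int|\nabla\zeta_1|^2_{g_0}\omega_0^n&=n\int d\zeta_1\wedge d^c\zeta_1\wedge\omega_0^{n-1}\\
&\le\frac n{r^2}\int_{B_2}\omega\wedge\omega_0^{n-1}\le\frac C{r^2}\int_{B_{n+1}}\omega^n .
\end{align*}
So \eqref{Sobolev}, applied to $\zeta_1$, gives
$$V_t(x,r)^{\frac{n-1}n}\le Cr^{-2}V_t(x,(n+1)r).$$
By \eqref{kappa} and (H3), $e^{\frac{n-1}n\N(r^2)}\le Ce^{\N(r^2)}$. This proves the claim.

Thus $-C\le\N(\tau)\le0$ for $\tau\le2\kappa t$, and (i), (ii) follow from (H1), (H3) and (H4). Comparing (H4) at $y=x$ with (H5) gives $d_{t-\tau}(x,z)\le C\sqrt\tau$, whence (iii). For (iv), integrate the identity in (H1) over $\kappa t\le\tau\le2\kappa t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fdecay}]
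We may assume that $\eta\le m(0)$ and $I(\eta)<\infty$. The function $h=(|f|-\eta)_+$ is a convex function of $f$, so
\begin{equation}\label{jensen}
h(x,t)\le\int h\,d\nu_{x,t;s}\qquad(0\le s<t).
\end{equation}
Since $R\ge-C$, we have $\int K(x,t;y,0)\,dV_t(x)\le e^{Ct}$. Hence $\int h\,dV_t$ is bounded on finite time intervals.

To make this bound uniform, put $H=(e^{-\eta}-e^{-f})_++(e^{-f}-e^\eta)_+$, so that $ch\le H\le Ch$. For $0\le\zeta\in C_0^\infty(M)$ and almost every $t$, \eqref{feq} and Kato's inequality give
$$\frac d{dt}\int\zeta He^{f_0}dV_0=\int\zeta\,(1_{\{f>\eta\}}-1_{\{f<-\eta\}})\,\Delta f\,dV_t\le\int h\,\Delta\zeta\,dV_t .$$
There is an exhaustion function with bounded $g_0$-gradient and Hessian \cite{Sh}. It provides cutoff functions $\zeta_j\uparrow1$ with $\Delta\zeta_j=\tr_\omega dd^c\zeta_j\to0$ uniformly on $M\times[0,t]$. Integrating in time and letting $j\to\infty$ proves the first inequality. The second follows from the first, \eqref{jensen} with $s=t-\kappa t$, and Lemma \ref{kernel}(ii).
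\end{proof}

\begin{proof}[Proof of Lemma \ref{ricci}]
Write $\theta=t-s$. We work on the interval of times $s$ where $\tau/2\le\theta\le\kappa t$, and $\|\cdot\|_q$ is the norm of $L^q(\nu_s)$. For a one-form $b$ let $\dv_Fb=\dv b-\langle dF,b\rangle$. If $b$ has compact support, two integrations by parts give
$$\int(\dv_Fb)^2d\nu_s=\int\big(\nabla_ib_j\nabla_jb_i+(\Ric+\nabla^2F)(b,b)\big)d\nu_s$$
in a real orthonormal frame. Consequently
\begin{equation}\label{gap}
\int\Big(\frac{|b|^2}{2\theta}+S(b,b)\Big)d\nu_s\le\int\big(|\nabla b|^2+(\dv_Fb)^2\big)d\nu_s .
\end{equation}

Choose $\delta>0$ with $\int_{\tau/2}^{\kappa t}(\delta/\theta+2\delta)\,d\theta\le1$. Then choose $\zeta\in C_0^\infty(M)$, $0\le\zeta\le1$, such that $|\nabla\zeta|\le\delta$ and $\nu_s(\{\zeta<1\})\le\delta^2$ throughout our interval. Let $\phi$ solve
$$\Box\phi=-\zeta^2\dv_F(d^cf-d\phi),\qquad\phi(\cdot,t-\kappa t)=0 .$$
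This is a linear parabolic equation with principal part $\p_s-(1+\zeta^2)\Delta$. Its coefficients and source are bounded with all their derivatives, so it has a solution with the same property. Put
$$a=d^cf-d\phi,\qquad D=\dv_Fa,\qquad w=|a|^2 .$$
Since $da$ is twice the Ricci form, $|\Ric|\le C|\nabla a|$. The Hodge Laplacian commutes with $d$ and $d^c$, so $\p_sa=\Delta a-\Ric(a)+d(\zeta^2D)$, where $\Delta$ is the rough Laplacian. The Ricci term cancels against the variation of the metric, and
$$\Box w=-2|\nabla a|^2+2\langle a,d(\zeta^2D)\rangle .$$
It follows that
\begin{equation}\label{L2}
\frac d{ds}\|w\|_1=-2J,\qquad J=\int(|\nabla a|^2+\zeta^2D^2)\,d\nu_s,
\end{equation}
and that
$$\frac d{ds}\|w\|_2^2=\int\Big(-2|\nabla w|^2-4w|\nabla a|^2-4\zeta^2\big(wD^2+D\langle a,dw\rangle\big)\Big)d\nu_s .$$
Now $-4(wD^2+D\langle a,dw\rangle)\le|\nabla w|^2\le4w|\nabla a|^2$. Hence
\begin{equation}\label{L4}
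\frac d{ds}\|w\|_2^2\le-2\int|\nabla w|^2d\nu_s .
\end{equation}

Let $X=\|w\|_1/\theta$ and $Z=\|w\|_2/\theta$, so that $X\le Z$. If $X$ vanishes at some time it stays zero, by \eqref{L2}, so in bounding it we may suppose $X>0$. Apply \eqref{gap} to $b=\zeta a$. By the choice of $\zeta$,
$$\frac{\|w\|_1-\delta\|w\|_2}{2\theta}-\|S\|_2\|w\|_2\le(1+\delta)\big(J+2\delta\|w\|_1\big).$$
So $J\ge\frac1{2\theta}\|w\|_1-\epsilon\|w\|_2$, where $\epsilon(s)=\|S\|_2+\delta/\theta+2\delta$. By \eqref{L2},
\begin{equation}\label{X}
\frac{dX}{ds}\le2\epsilon Z .
\end{equation}
Next, (H2) and Jensen's inequality for the measure $w^2d\nu_s/\|w\|_2^2$ give
$$4\theta\int|\nabla w|^2d\nu_s\ge\int w^2\log\frac{w^2}{\|w\|_2^2}\,d\nu_s\ge2\|w\|_2^2\log\frac ZX .$$
By \eqref{L4},
\begin{equation}\label{Z}
\frac{dZ}{ds}\le\frac Z\theta\Big(1-\frac12\log\frac ZX\Big).
\end{equation}
In particular $dZ/ds\le0$ whenever $Z\ge e^2X$. Together with \eqref{X}, this shows that $Q=\max\{e^2X,Z\}$ satisfies $dQ/ds\le2e^2\epsilon Q$ almost everywhere.

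At the initial time $w=|\nabla f|^2$, so there $Q\le Cm(t/2)^2/t^2$ by Lemma \ref{basic}. By the Cauchy-Schwarz inequality and Lemma \ref{kernel}(iv),
$$\int\epsilon\,ds\le1+\Big(\int\theta\|S\|_2^2\,ds\Big)^{\frac12}\Big(\int\frac{ds}\theta\Big)^{\frac12}\le1+C\sqrt{\log(t/\tau)} .$$
This bounds $Q$, and hence $X$, on the whole interval, with constants that do not involve $\zeta$ or $\delta$. Integrating \eqref{L2} we conclude that, for a uniform $A$,
$$\int_{t-\tau}^{t-\tau/2}\int|\Ric|^2d\nu_sds\le C\tau X(t-\tau)\le C\tau\,\frac{m(t/2)^2}{t^2}\,e^{2A\sqrt{\log(t/\tau)}} .$$
Replace $\tau$ by $2^{-j}\tau$ and sum over $j\ge0$. The lemma follows, because $\sum_j2^{-j}e^{2A\sqrt j}<\infty$.
\end{proof}

For Lemma \ref{rough} we have to turn this integral bound into control of distances. As in Bamler-Zhang \cite{BZ}, distances will be detected by the heat equation, but here the time interval may be much longer than the square of the distance. Put
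$$\E(t,\tau)=\frac{m(t/4)}t\,e^{A\sqrt{\log(t/\tau)}} .$$

\begin{lem}\label{distance}
There are constants $c_0>0$ and $C_0\ge2$ with the following property. Let $\tau>0$, and let $\mathcal I\subset[\tau/\kappa,\infty)$ be an interval with $\int_{\mathcal I}\E(t,\tau)\,dt\le c_0$. If $t_1$ and $t_2+\tau$ lie in $\mathcal I$, in either order, then
$$d_{t_2}(x,y)\le C_0\big(d_{t_1}(x,y)+\sqrt\tau\big)\quad\text{for all }x,y\in M .$$
\end{lem}

\begin{proof}
For $\psi\in C_0^\infty(M)$ with $|\psi|\le1$, let $P_t\psi(x)=\int\psi\,d\nu_{x,t;t-\tau}$. We claim that
\begin{equation}\label{speed}
|\p_tP_t\psi|\le C\E(t,\tau)\qquad(t\ge\tau/\kappa).
\end{equation}
Let $v$ solve $\Box v=0$ with $v(\cdot,t-\tau)=\psi$. As a function of the elapsed time $\lambda\in[0,\tau]$, it solves $\p_\lambda v=\Delta_{g(t-\tau+\lambda)}v$, with initial value independent of $t$. We differentiate this equation in $t$. Along the Ricci flow $\p_t\Delta=2\langle\Ric,\nabla^2\,\cdot\,\rangle$, so Duhamel's formula gives
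\begin{equation}\label{variation}
\p_tP_t\psi(x)=2\int_{t-\tau}^t\int\langle\Ric,\nabla^2v\rangle\,d\nu_sds .
\end{equation}
Write $\E=\E(t,\tau)$. By \eqref{duhamel}--\eqref{gradient}, $\int_{t-\tau/2}^t\int|\nabla^2v|^2d\nu_sds\le1/\tau$. So by Lemma \ref{ricci} the times $s\ge t-\tau/2$ contribute at most $C\E$ to \eqref{variation}.

For $s\le t-\tau/2$ we use the contracted Bianchi identity:
\begin{equation}\label{bianchi}
2\int\langle\Ric,\nabla^2v\rangle\,d\nu_s=\int\big(2\Ric(\nabla F,\nabla v)-\langle\nabla R,\nabla v\rangle\big)d\nu_s .
\end{equation}
On $[t-\tau,t]$ we have $|R|\le C\E$, by Lemma \ref{basic}. Integrate $\Box R=2|\Ric|^2$, and then $\Box R^2=-2|\nabla R|^2+4R|\Ric|^2$, against $d\nu_sds$ over this interval. We obtain $\iint|\Ric|^2\le C\E$, and then $\iint|\nabla R|^2\le C\E^2$. Also $\iint|\nabla v|^2\le1$ by \eqref{bochner}. So the last term of \eqref{bianchi} contributes at most $C\E$.

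For the remaining term let $s_j=t-\tau+2^{-j}\tau$ and $\tau_j=2^{-j-1}\tau$, $j\ge1$. We have $\nu_s=\int\nu_{y,s_j;s}\,d\nu_{s_j}(y)$ for $s<s_j$. So Lemma \ref{ricci}, at the base points $(y,s_j)$, gives
$$\int_{s_{j+1}}^{s_j}\int|\Ric|^2d\nu_sds\le C\tau_j\,\E^2e^{2A\sqrt{j+1}} .$$
On $[s_{j+1},s_j]$ we have $|\nabla v|^2\le1/\tau_j$ by \eqref{gradient}, and $\int|\nabla F|^2d\nu_s\le C/\tau$ by Lemma \ref{kernel}(ii). Hence
$$\int_{s_{j+1}}^{s_j}\int|\Ric(\nabla F,\nabla v)|\,d\nu_sds\le C\,2^{-j/2}e^{A\sqrt{j+1}}\,\E .$$
Summing over $j$ proves \eqref{speed}.

Choose $c_0$ so that \eqref{speed} implies $|P_{t_1}\psi-P_{t_2+\tau}\psi|\le\frac18$. Suppose first that $0<d_{t_1}(x,y)\le\sqrt\tau/4$. By \eqref{gradient}, $|P_{t_1}\psi(x)-P_{t_1}\psi(y)|\le\frac14$, and so
$$|P_{t_2+\tau}\psi(x)-P_{t_2+\tau}\psi(y)|\le\tfrac12 .$$
By uniform approximation we may take $\psi=(1-d_{t_2}(x,\cdot)/l)_+$, where $l=d_{t_2}(x,y)$. Then $\psi(x)-\psi(y)=1$, while $|P_{t_2+\tau}\psi-\psi|\le C\sqrt\tau/l$ by Lemma \ref{kernel}(iii). Therefore $l\le C\sqrt\tau$. In general, cut a minimizing $g(t_1)$-geodesic from $x$ to $y$ into at most $1+4d_{t_1}(x,y)/\sqrt\tau$ pieces of length at most $\sqrt\tau/4$, and add the estimates for the pieces.
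\end{proof}

\begin{proof}[Proof of Lemma \ref{rough}]
(i) Here $I(\eta)<\infty$ for all $\eta>0$, so $m(t)\to0$ by Lemma \ref{fdecay}. Hence there is $t_*>0$ such that, for $t\ge t_*$, Lemma \ref{distance} applies with $\tau=\kappa t$ and $\mathcal I=[t,(C_0^4+1)t]$. It gives $d_{C_0^4t}\le C_0(d_t+\sqrt t)$. Let $t_k=C_0^{4k}t_*$ and $l_k=d_{t_k}(o,y)/\sqrt{t_k}$. Then $l_{k+1}\le(l_k+1)/C_0$, so
$$l_k\le C_0^{-k}l_0+1\le C\,C_0^{-k}\rho_0(y)+1 .$$
Given $r\ge1$, take the least $k$ with $C_0^k\ge r$. Then $\{\rho_0<r\}\subset B_{t_k}(o,C\sqrt{t_k})$. By Lemma \ref{kernel}(i) and the equivalence of the volume forms, $V_0(r)\le Ct_k^n\le Cr^{4n}$.

(ii) By \eqref{mdecay},
$$\int_t^\infty\E(s,t^{-2})\,ds\le\int_t^\infty m(s/4)e^{A\sqrt{3\log s}}\,\frac{ds}s\longrightarrow0\quad\text{as }t\to\infty .$$
So there is $t_*\ge1$ such that, for $t\ge t_*$, Lemma \ref{distance} applies with $\tau=t^{-2}$ and $\mathcal I=[t,\infty)$. It gives $d_t\le C_0(d_T+1/t)$ for all $T\ge t\ge t_*$. By Lemma \ref{basic},
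$$|f(x,t)-f(y,t)|\le Ct^{-1/2}\big(d_T(x,y)+1/t\big).$$
We integrate in $t$, using $|f|\le m(0)$ on $[0,t_*]$, and find
\begin{equation}\label{osc}
|u(x,T)-u(y,T)|\le C\big(1+\sqrt T\,d_T(x,y)\big)\qquad(T\ge t_*).
\end{equation}
This local bound on the oscillation will take the place of a $C^0$-estimate.

Take a base point $(x,T)$ with $T$ large, and let $\tau=1/T$. By \eqref{osc} at time $T-\tau$, Lemma \ref{kernel}(iii), and $|\p_tu|\le m(0)$,
$$\Big|u(x,T)-\int u\,d\nu_{T-\tau}\Big|\le C .$$
Let $h=\tr_\omega\omega_0$. Since $\Box u=h-n-f$, the case of equality in \eqref{duhamel} gives
$$\int_{T-\tau}^T\int h\,d\nu_sds\le C .$$
In particular $\int h\,d\nu_s\le CT$ for some $s\in[T-\tau,T)$. As $g_0$ has bounded curvature, the parabolic form of Yau's Schwarz lemma (see \cite{ST}) gives $\Box\log h\le Ch$. By \eqref{duhamel} and Jensen's inequality,
$$\log h(x,T)\le\log\int h\,d\nu_s+C\int_s^T\!\!\int h\,d\nu_{s'}ds'\le\log T+C .$$
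This proves (ii) for large times. On a finite time interval $h$ is bounded.
\end{proof}

\vskip .5cm

{\bf 3.} We end by showing that some rate of decay is needed in Theorem \ref{main}.

\begin{thm}\label{example}
Let $n\ge2$, and let $\beta$ be a positive nonincreasing function on $[0,\infty)$ with $\beta(r)\to0$ and $\int_1^\infty\beta(r)\,dr/r=\infty$. There is a K\"ahler metric $g_0$ on $\mathbb C^n$, of bounded curvature and uniformly equivalent to the Euclidean metric, which has a Ricci potential with $|f_0(z)|\le\beta(|z|)$, and for which the solution of \eqref{KRF} converges at no point as $t\to\infty$.
\end{thm}

\begin{proof}
For $b\in\mathbb R$ let
$$q_b(z)=e^b|z_1|^2+e^{-b}|z_2|^2+\sum_{k\ge3}|z_k|^2,\qquad\hat\omega_b=dd^cq_b .$$
These flat metrics all have the same volume form. Let $\chi\ge0$ be smooth, supported in $(0,1)$, with integral $1$. Define $\ell$ on $\mathbb R$ by $\ell(0)=0$ and $\ell'(s)=\int_1^\infty\chi(y-s)\beta(e^y)\,dy$. Then $\ell=0$ for $s\le0$, $\ell(s)\to\infty$ as $s\to\infty$, and $|\ell^{(k)}(s)|\le C(k)\beta(e^s)$ for $k\ge1$. For small $\delta>0$ put
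$$b(r)=\delta\sin\ell(\log r),\qquad\omega_0=dd^c\big(q_{b(|z|)}(z)\big).$$
Then $|\omega_0-\hat\omega_{b(|z|)}|\le C\delta\beta(|z|)$, and all derivatives of $\omega_0$ are bounded. So if $\delta$ is small, $\omega_0$ is a K\"ahler metric of bounded curvature, uniformly equivalent to $\hat\omega_0$, and $f_0=-\log(\omega_0^n/\hat\omega_0^n)$ satisfies $|f_0|\le\beta(|z|)$.

Condition (b) holds, so $m(t)\to0$ by Lemma \ref{fdecay}. Hence $\sup|u(\cdot,t)|=o(t)$. Since $\hat\omega_0$ is flat, the Schwarz lemma gives $\Box\log\tr_\omega\hat\omega_0\le0$. Together with the bound on the volume form, this shows that $c\,\hat\omega_0\le\omega(t)\le C\hat\omega_0$ for all $t$.

Given $b_*\in[-\delta,\delta]$, choose $\lambda_k\to\infty$ with $b(\lambda_k)=b_*$. The coefficients $g_\ijb(\lambda_kz,\lambda_k^2t)$ define K\"ahler-Ricci flows $\omega^{(k)}(t)$, uniformly equivalent to $\hat\omega_0$. A potential for $\omega^{(k)}(1)$ is
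$$q_{b(\lambda_k|z|)}(z)+\lambda_k^{-2}u(\lambda_kz,\lambda_k^2).$$
It converges to $q_{b_*}$ locally uniformly, because $\ell'\to0$ and $u=o(t)$. So $\omega^{(k)}(1)\to\hat\omega_{b_*}$ as currents, and then locally uniformly by the derivative estimates of \cite{SW}. In particular $\omega(\lambda_k^2)\to\hat\omega_{b_*}$ at every point. As $b_*\in[-\delta,\delta]$ was arbitrary, $\omega(t)$ has no limit at any point.
\end{proof}

The exponent $\gamma/2$ in \eqref{rate} cannot be increased either. Suppose in Theorem \ref{main} that $f_0\ge c(1+\rho_0)^{-\gamma}$. The metrics $g(t)$ are uniformly equivalent, so Lemma \ref{kernel}(iii), applied successively at the times $(1-\kappa)^kt$, gives $\int\rho_0\,d\nu_{o,t;0}\le C\sqrt t$. By Jensen's inequality, $f(o,t)\ge ct^{-\gamma/2}$ for $t\ge1$. Since $\omega_\infty^n=e^f\omega^n$, it follows that $|g(t)-g_\infty|(o)\ge ct^{-\gamma/2}$. For an example on $\mathbb C^n$ with $f_0=(1+|z|^2)^{-\gamma/2}$, take $\omega_0=dd^c\varphi(|z|^2)$, where
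$$\varphi'(s)^n=n\int_0^1\exp\big(-(1+sy)^{-\gamma/2}\big)\,y^{n-1}dy .$$

\end{document}
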